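# Smooth solutions of the Hull–Strominger system on all Calabi–Gray threefolds with torus fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei constructed solutions of the Hull–Strominger system on Calabi's non-Kähler threefolds $\Sigma\times T^4$ which degenerate along finitely many fibres. Fei, Huang and Picard obtained smooth solutions on generalized Calabi–Gray threefolds under a "hemisphere condition", which fails for Meeks's family of triply periodic minimal surfaces. We construct smooth solutions on every generalized Calabi–Gray threefold with torus fibres, for every $\alpha'>0$, with the Chern connection and a stable gauge bundle. On each of these threefolds we also give an explicit solution whose tangent connection is an instanton.

## 1. Introduction

Let $X$ be a compact complex threefold with a holomorphic volume form $\Omega$. The Hull–Strominger system asks for a Hermitian metric $\omega$ and a Hermitian holomorphic bundle $E$, with curvature $F$, such that

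$$F^{2,0}=F^{0,2}=0,\qquad F\wedge\omega^2=0, \tag{1}$$

$$i\partial\bar\partial\omega=\frac{\alpha'}4\big(\operatorname{tr}R\wedge R-\operatorname{tr}F\wedge F\big), \tag{2}$$

$$d(\|\Omega\|_\omega\,\omega^2)=0. \tag{3}$$

Except in Theorem C, $R$ is the curvature of the Chern connection of $\omega$.

Let $\Sigma$ be a compact connected Riemann surface of genus $g$. Let $\varphi=(\varphi_1,\varphi_2,\varphi_3):\Sigma\to S^2=\mathbb{CP}^1$ be a nonconstant holomorphic map with $\varphi^*\mathcal O(2)\cong K_\Sigma$. It has $4g-4$ ramification points, counted with multiplicity. Let $(M,I,J,K)$ be a flat hyperkähler four-torus. Throughout the paper,

$$X=\big(\Sigma\times M,\ j_\Sigma\oplus(\varphi_1I+\varphi_2J+\varphi_3K)\big).$$

This is the *generalized Calabi–Gray threefold* of [F]. It is non-Kähler and has trivial canonical bundle. Calabi's threefolds are those for which $\varphi$ is the Gauss map of a minimal surface in a flat three-torus.

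The surface $\Sigma$ carries a natural metric $\hat\omega$, recalled in §2. Its Gauss curvature $-k\le0$ vanishes exactly at the ramification points. Fei's ansatz is

$$\omega_\rho=\rho^2\hat\omega+\rho\,\omega',\qquad \omega'=\varphi_1\omega_I+\varphi_2\omega_J+\varphi_3\omega_K,$$

where $\rho$ is a positive function on $\Sigma$.

### Previous results

Fei [F] solved (1)–(3) on Calabi's threefolds with $F=0$ and $\rho^2=\alpha'k/4$. This metric degenerates over every ramification point. He asked whether a nontrivial term $\operatorname{tr}F\wedge F$ can remove the degeneracy.

The best subsequent result that I know of is due to Fei, Huang and Picard [FHP]; see also the survey [F2]. They allow K3 fibres as well as tori. For $\alpha'>0$ they obtain smooth solutions, with $F=0$ in the torus case, under the following hypothesis:

$$\text{some solution of }\Delta u+2ku=0\text{ on }\Sigma\text{ is positive at every ramification point.} \tag{$*$}$$

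This holds under their *hemisphere condition*: the branch values of $\varphi$ lie in an open hemisphere. They thereby obtain examples in every genus $g\ge3$.

For $g=3$ they show that $(*)$ is equivalent to the hemisphere condition. They also note that the hemisphere condition fails on Meeks's five-parameter family of minimal surfaces [M], and that they know no minimal surface in a three-torus which satisfies it.

### New results

Let $\ell$ be the number of antipodal pairs $\{b,-b\}\subset S^2$ that contain a branch value of $\varphi$. Thus $1\le\ell\le4g-4$.

**Theorem A.** *Let $X$ be any generalized Calabi–Gray threefold with torus fibres. For every $\alpha'>0$ and every integer $n\ge2\ell+1$, the system (1)–(3) has a smooth solution $\omega=\omega_\rho$ with $\rho>0$ everywhere. The bundle $E$ has trivial determinant and can be chosen to be either*

*(a) a direct sum of $2\ell$ stable bundles of rank $n$, or*

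*(b) a stable bundle of rank $n^{2\ell}$.*

Stability refers to the balanced metric $\|\Omega\|_\omega^{1/2}\omega$.

Theorem A removes hypothesis $(*)$ for torus fibres and answers Fei's question affirmatively. In particular, every threefold on which [F] gave a degenerate solution has a smooth one. For Meeks's family, which includes the Schwarz P and D surfaces, $\ell=4$ and one can take $n=9$.

**Corollary B.** *On every such $X$, the system (1)–(3) has a smooth solution, for some $E$, if and only if $\alpha'\ne0$.*

Nonexistence for $\alpha'=0$ is due to [F, FHP].

A second standard version of the system requires $R$ to be the curvature of an instanton on the tangent bundle. This is the condition under which a solution also satisfies the heterotic equations of motion [I]. We solve this version too.

**Theorem C.** *On every such $X$, and for every $\alpha'>0$, there are a smooth Hermitian metric $\omega$ and a unitary connection $\nabla$ on $(T^{1,0}X,\omega)$ such that*

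$$R_\nabla^{2,0}=R_\nabla^{0,2}=0,\qquad R_\nabla\wedge\omega^2=0,$$

*and (1)–(3) hold with $R=R_\nabla$ and $F=0$.*

In §8 we show that when $(*)$ fails, no translation-invariant metric solves the Chern-connection system with a flat gauge bundle.

We do not treat K3 fibres. The rank in Theorem A depends on $\ell$, and we do not claim that its gauge group embeds in $E_8\times E_8$ or $SO(32)$.

### Method

A pair of commuting twisted Higgs fields $\Phi_1,\Phi_2$ on $\Sigma$ defines a translation-invariant bundle on $X$. For suitable pairs,

$$\operatorname{tr}F\wedge F=i\partial\bar\partial\big((|\Phi|^2-c)\,\omega'\big),$$

where the constant $c$ comes from the Wronskian of $\Phi_1$ and $\Phi_2$. The anomaly equation then reduces to a quadratic equation for $\rho$. It has a positive root if $|\Phi|^2<c$ at the ramification points.

We choose pairs with large $c$ such that some block is nilpotent at each ramification point. We then solve the coupled equations by minimizing a functional, and prove that the minimizer satisfies $|\Phi|^2<c$ at those points.

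The dimensional reduction follows Hitchin [H]; for commuting twisted Higgs fields see [GGN]. The link between cyclic Higgs fields and Toda systems is in [AF, B]. The subharmonicity in Step 3 of §5 is a version of the standard Bochner inequality for Higgs fields. For Theorem C we use the idea of placing the instanton on a bundle smoothly isomorphic to the tangent bundle, as in [G, GG].

## 2. The geometry of $X$

Put $S=\varphi^*\mathcal O(1)$ and fix an isomorphism $S^2\cong K_\Sigma$. Choose $x,y\in H^0(\Sigma,S)$ without common zeros such that $\zeta=y/x$ is the stereographic coordinate of $\varphi$:

$$\varphi=\frac{\big(1-|\zeta|^2,\ \zeta+\bar\zeta,\ i(\bar\zeta-\zeta)\big)}{1+|\zeta|^2}.$$

Given a local coordinate $z$ on $\Sigma$, we trivialize $S$ by a square root of $dz$ and regard its sections as functions. Set

$$N=|x|^2+|y|^2,\qquad W=x\,dy-y\,dx=w\,dz,\qquad \hat\omega=iN^2dz\wedge d\bar z .$$

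The metric $\hat\omega$ is globally defined. Rescaling the isomorphism $S^2\cong K_\Sigma$ multiplies it by an arbitrary positive constant. Its Laplacian is $\Delta=2N^{-2}\partial_z\partial_{\bar z}$, and

$$i\partial\bar\partial f=\tfrac12(\Delta f)\,\hat\omega,\qquad k=\Delta\log N=\frac{2|w|^2}{N^4}. \tag{4}$$

Choose linear coordinates $z_1,z_2$ on the universal cover of $M$ with $\omega_I=i\sum dz_a\wedge d\bar z_a$ and $\omega_J+i\omega_K=2i\,dz_1\wedge dz_2$. Define

$$\theta_1=x\,dz_1+y\,d\bar z_2,\qquad \theta_2=x\,dz_2-y\,d\bar z_1,\qquad \sigma_a=\bar\theta_a/N .$$

Expanding shows that the flat metric of $M$ is $2N^{-1}\sum|\theta_a|^2$ and that

$$\omega'=i\sum_a\theta_a\wedge\sigma_a=iN\sum_a\bar\sigma_a\wedge\sigma_a .$$

Hence $dz,\theta_1,\theta_2$ is a frame of $(1,0)$-forms on $X$. The form $\Omega=dz\wedge\theta_1\wedge\theta_2$ is globally defined and closed, so it is a holomorphic volume form.

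Substituting $dz_1=\bar x\bar\sigma_1-y\sigma_2$ and $d\bar z_2=\bar y\bar\sigma_1+x\sigma_2$, and their conjugates, gives

$$
\begin{aligned}
d\theta_1&=\partial\log N\wedge\theta_1+W\wedge\sigma_2, & d\sigma_1&=-\partial\log N\wedge\sigma_1+N^{-1}\bar W\wedge\bar\sigma_2,\\
d\theta_2&=\partial\log N\wedge\theta_2-W\wedge\sigma_1, & d\sigma_2&=-\partial\log N\wedge\sigma_2-N^{-1}\bar W\wedge\bar\sigma_1 .
\end{aligned}\tag{5}
$$

Consequently

$$\bar\partial\sigma_a=0,\qquad \bar\partial\omega'=-2iW\wedge\sigma_1\wedge\sigma_2,\qquad i\partial\bar\partial\omega'=k\,\hat\omega\wedge\omega'. \tag{6}$$

For a function $u$ on $\Sigma$ we have $\partial u\wedge W=0$. Therefore, as in [FHP],

$$i\partial\bar\partial(u\omega')=\tfrac12(\Delta u+2ku)\,\hat\omega\wedge\omega'. \tag{7}$$

We call a form *invariant* if it is invariant under the translations of $M$. Its *base degree* is its degree in $dz,d\bar z$. The complex structure preserves the splitting $T\Sigma\oplus TM$, which gives two facts.

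- On invariant forms, each of $d,\partial,\bar\partial$ raises the base degree by one. In particular, invariant forms of base degree two are closed.
- If $T\Sigma$ and $TM$ are $\omega$-orthogonal, every two-form $\beta$ of base degree one satisfies $\beta\wedge\omega^2=0$.

The norm $\|\Omega\|_{\omega_\rho}$ is a constant multiple of $\rho^{-2}$. So $\|\Omega\|_{\omega_\rho}\omega_\rho^2$ is a constant multiple of $2\rho\,\hat\omega\wedge\omega'+\omega'^2$. Since $\omega'^2$ is twice the volume form of $M$, this form is closed. Thus **$\omega_\rho$ satisfies (3) for every $\rho>0$.** Also

$$i\partial\bar\partial\omega_\rho=i\partial\bar\partial(\rho\,\omega'). \tag{8}$$

## 3. Bundles defined by commuting Higgs fields

A *Higgs pair* is a holomorphic bundle $E_0\to\Sigma$ with sections $\Phi_1,\Phi_2\in H^0(\operatorname{End}E_0\otimes S)$ satisfying $[\Phi_1,\Phi_2]=0$. The form

$$B=\Phi_1\sigma_1+\Phi_2\sigma_2$$

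is globally defined on $X$, and $\bar\partial B=0$ and $B\wedge B=0$. So $\bar\partial+B$ is a holomorphic structure on the pullback of $E_0$. Call the resulting bundle $E$.

Fix a Hermitian metric on $E_0$, with Chern connection $D_0$ and curvature $F_0$. For the pulled-back metric, the Chern connection of $E$ is $D_0+B-B^*$, where $B^*=\sum\Phi_a^*\bar\sigma_a$. Let $F$ be its curvature, and put

$$\Psi=i\operatorname{tr}(B^*\wedge B)=i\sum_{a,b}\operatorname{tr}(\Phi_a^*\Phi_b)\,\bar\sigma_a\wedge\sigma_b .$$

**Lemma 1.** *(i) Equation (1) holds for $\omega_\rho$ if and only if*

$$i\Lambda_{\hat\omega}F_0+\frac\rho N\sum_a[\Phi_a,\Phi_a^*]=0. \tag{9}$$

*(ii) Suppose that $\operatorname{tr}(\Phi_a\Phi_b)=0$ for all $a,b$. Suppose also that, in local holomorphic frames, $\operatorname{tr}(\Phi_1d\Phi_2-\Phi_2d\Phi_1)=cW$ for a real constant $c$. Then*

$$\operatorname{tr}F\wedge F=i\partial\bar\partial(2\Psi-c\,\omega').$$

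*Proof.* (i) We have

$$F=F_0+D_0B-D_0B^*+\sum_{a,b}[\Phi_a,\Phi_b^*]\,\bar\sigma_b\wedge\sigma_a .$$

The two middle terms have base degree one, so their contraction with $\omega_\rho$ vanishes. Moreover $\Lambda_{\omega_\rho}F_0=\rho^{-2}\Lambda_{\hat\omega}F_0$ and $\Lambda_{\omega_\rho}(i\bar\sigma_b\wedge\sigma_a)=\delta_{ab}/(\rho N)$. This gives (9).

(ii) Put $A=B-B^*$. The Chern–Simons formula reads

$$\operatorname{tr}F\wedge F=\operatorname{tr}F_0\wedge F_0+d\operatorname{tr}\big(2A\wedge F_0+A\wedge D_0A+\tfrac23A\wedge A\wedge A\big).$$

By base degree, $F_0\wedge F_0=0$ and $\operatorname{tr}(A\wedge F_0)$ is closed. Every cubic word in $B,B^*$ has two cyclically adjacent equal letters. Since $B\wedge B=B^*\wedge B^*=0$, the cubic term has zero trace.

The forms $D_0B$ and $D_0B^*$ have type $(1,1)$. Hence

$$\bar\partial\operatorname{tr}(B^*\wedge B)=\operatorname{tr}(B\wedge D_0B^*),\qquad \partial\operatorname{tr}(B^*\wedge B)=-\operatorname{tr}(B^*\wedge D_0B).$$

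Writing $T=\operatorname{tr}(B\wedge D_0B)$, we get

$$\operatorname{tr}(A\wedge D_0A)=T+\bar T+(\partial-\bar\partial)\operatorname{tr}(B^*\wedge B),$$

and therefore

$$\operatorname{tr}F\wedge F=d(T+\bar T)+2i\partial\bar\partial\Psi .$$

It remains to compute

$$T=-\operatorname{tr}(\Phi_1D_0\Phi_2-\Phi_2D_0\Phi_1)\wedge\sigma_1\wedge\sigma_2+\sum_{a,b}\operatorname{tr}(\Phi_a\Phi_b)\,\sigma_a\wedge d\sigma_b .$$

The last sum vanishes by hypothesis. If $\Gamma$ is the connection matrix of $D_0$, then $\operatorname{tr}(\Phi_a[\Gamma,\Phi_b])=\operatorname{tr}(\Gamma[\Phi_b,\Phi_a])=0$. So $D_0$ may be replaced by $d$ in the first term. By (6),

$$T=-cW\wedge\sigma_1\wedge\sigma_2=-\tfrac{ic}2\,\bar\partial\omega' .$$

Thus $d(T+\bar T)=-c\,i\partial\bar\partial\omega'$. ∎

The lemma also gives a short proof of Fei's curvature formula [F], which is (10) below.

**Lemma 2.** *For any invariant Hermitian metric on $X$, we have $\operatorname{tr}R\wedge R=2i\partial\bar\partial\Psi$, where $\Psi$ is an invariant real $(1,1)$-form vanishing over the ramification points. For $\omega_\rho$,*

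$$\operatorname{tr}R\wedge R=i\partial\bar\partial\Big(\frac k\rho\,\omega'\Big). \tag{10}$$

*Proof.* We may compute on the cotangent bundle. The frames $dz,\theta_1,\theta_2$ identify it smoothly with the pullback of $E_0=K_\Sigma\oplus S^{-1}\oplus S^{-1}$. Invariant metrics are pulled back from $E_0$.

By (5), $\bar\partial\theta_1=-w\,\sigma_2\wedge dz$ and $\bar\partial\theta_2=w\,\sigma_1\wedge dz$. So the holomorphic structure is that of the Higgs pair

$$\Phi_1(\theta_2)=w\,dz,\qquad\Phi_2(\theta_1)=-w\,dz,$$

with all other entries zero. All products $\Phi_a\Phi_b$ and $\Phi_a\,d\Phi_b$ vanish. Lemma 1(ii) therefore applies with $c=0$, and $\Psi$ vanishes where $w=0$.

For $\omega_\rho$ we have $|dz|^2=(\rho N)^{-2}$ and $|\theta_a|^2=N/\rho$. Hence $\operatorname{tr}(\Phi_a^*\Phi_b)=\delta_{ab}|w|^2/(\rho N^3)$, and (4) gives $2\Psi=(k/\rho)\,\omega'$. ∎

## 4. The gauge bundle

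Fix $\alpha'>0$ and $n\ge2\ell+1$. In particular $n\ge3$. Put

$$C=\ell(n-2).$$

Let $\{b_s,-b_s\}$, for $1\le s\le\ell$, be the antipodal pairs containing branch values. Antipodal points correspond to orthogonal lines in $\mathbb C^2$. So there is an $SU(2)$-transform $(x_s,y_s)$ of $(x,y)$ such that $x_sy_s$ vanishes exactly on $\varphi^{-1}\{b_s,-b_s\}$. It satisfies

$$|x_s|^2+|y_s|^2=N,\qquad x_s\,dy_s-y_s\,dx_s=W.$$

Let $Z\subset\Sigma$ be the finite set of zeros of $\prod_s x_sy_s$. It contains all the ramification points.

On the trivial bundle with basis $e_j$, $j\in\mathbb Z/n$, define $S$-valued endomorphisms by

$$P_se_j=p_{s,j}\,e_{j+1},\qquad Q_se_{j+1}=q_{s,j}\,e_j,\qquad
(p_{s,j},q_{s,j})=\begin{cases}(x_s,y_s),&j\ne0,\\(y_s,x_s),&j=0.\end{cases}$$

Then

$$P_sQ_s=Q_sP_s=x_sy_s\operatorname{Id},\qquad \operatorname{tr}(P_s\,dQ_s-Q_s\,dP_s)=(n-2)W. \tag{11}$$

Take $t>0$ and complex numbers $\lambda_s^\pm$ of modulus one. Let $E_s^+$ and $E_s^-$ be the bundles on $X$ defined respectively by the Higgs pairs

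$$t\big(\lambda_s^+P_s,\ \overline{\lambda_s^+}\,Q_s\big)\qquad\text{and}\qquad t\big(\lambda_s^-Q_s,\ -\overline{\lambda_s^-}\,P_s\big). \tag{12}$$

The phases $\lambda_s^\pm$ matter only in §6.

Let $\mathfrak t=\{v\in\mathbb R^{\ell n}:\sum_jv_{s,j}=0\text{ for each }s\}$. Given a smooth map $v:\Sigma\to\mathfrak t$, equip both $E_s^+$ and $E_s^-$ with the diagonal metric $|e_j|^2=e^{v_{s,j}}$. These bundles have trivial determinant and trace-free curvature.

Define a smooth positive function on $\Sigma\times\mathfrak t$ by

$$V(z,v)=\frac1N\sum_{s,j}\Big(|p_{s,j}|^2e^{v_{s,j+1}-v_{s,j}}+|q_{s,j}|^2e^{v_{s,j}-v_{s,j+1}}\Big). \tag{13}$$

Thus $NV=\sum_s\operatorname{tr}(P_s^*P_s+Q_s^*Q_s)$. Write $V_v=(\partial V/\partial v_{s,j})$ for the gradient of the expression (13). It lies in $\mathfrak t$, because (13) involves only differences, and $|V_v|\le\sqrt2\,V$.

The bundles in Theorem A, and an associated constant $\mu$, are

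$$\text{(a)}\quad E=\bigoplus_s(E_s^+\oplus E_s^-),\quad\mu=1;\qquad\qquad\text{(b)}\quad E=\bigotimes_s(E_s^+\otimes E_s^-),\quad\mu=n^{2\ell-1}.$$

**Lemma 3.** *Put $\varepsilon=(\alpha'\mu^2t^4)^{-1}$. Suppose that smooth maps $v:\Sigma\to\mathfrak t$ and $r:\Sigma\to(0,\infty)$ satisfy*

$$\mu\varepsilon\,\Delta v=r\,V_v(z,v),\qquad r-\frac{\varepsilon k}r=C-V(z,v). \tag{14}$$

*Then $E$ and $\omega_\rho$, with $\rho=\frac12\alpha'\mu t^2r$, solve (1)–(3).*

*Proof.* Equation (3) was checked in §2.

For (1), note that $N^{-1}([P_s,P_s^*]+[Q_s,Q_s^*])$ is diagonal with $j$-th entry $\partial V/\partial v_{s,j}$. For example, the $j$-th entry of $[P_s,P_s^*]$ is

$$|p_{s,j-1}|^2e^{v_{s,j}-v_{s,j-1}}-|p_{s,j}|^2e^{v_{s,j+1}-v_{s,j}}.$$

The matrix $i\Lambda_{\hat\omega}F_0$ is diagonal with entries $-\frac12\Delta v_{s,j}$. So the equations (9) for all the $E_s^\pm$ amount to $\Delta v=2t^2\rho V_v$. This is the first equation of (14). Equation (1) passes to direct sums and tensor products.

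For (2), consider first the direct sum of the pairs (12). The operators $P_s^2$, $Q_s^2$ and $P_s^*Q_s$ shift the index $j$ by $\pm2$. Since $n\ge3$, they are trace-free. The contributions of $E_s^+$ and $E_s^-$ to $\operatorname{tr}(\Phi_1\Phi_2)$ cancel. Together with (11), this gives

$$\operatorname{tr}(\Phi_a\Phi_b)=0,\qquad \operatorname{tr}(\Phi_a^*\Phi_b)=t^2NV\delta_{ab},\qquad \operatorname{tr}(\Phi_1d\Phi_2-\Phi_2d\Phi_1)=2t^2C\,W .$$

In case (a), Lemma 1(ii) now yields

$$\operatorname{tr}F\wedge F=2\mu t^2\,i\partial\bar\partial\big((V-C)\,\omega'\big). \tag{15}$$

In case (b), the cross terms in $\operatorname{tr}F\wedge F$ vanish because each factor has trace-free curvature. Each remaining term is multiplied by $n^{2\ell-1}$. So (15) holds in this case too.

By (8), (10) and (15), equation (2) follows from

$$\rho-\frac{\alpha'k}{4\rho}=\frac{\alpha'\mu t^2}2\,(C-V).$$

This is the second equation of (14). ∎

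At a ramification point, (14) forces $V<C$. The next lemma shows that there is no pointwise obstruction to this inequality. Define a continuous function on $\Sigma$ by

$$m=\sum_{s=1}^\ell m_s,\qquad m_s=\frac nN\Big(|x_s|^{2-2/n}|y_s|^{2/n}+|x_s|^{2/n}|y_s|^{2-2/n}\Big).$$

**Lemma 4.** *(i) $V(z,v)\ge m(z)$ for all $z$ and $v$.*

*(ii) There is a smooth map $v^*:\Sigma\setminus Z\to\mathfrak t$ with $V(z,v^*(z))=m(z)$.*

*(iii) $m<C$ at every ramification point.*

*Proof.* For (i), fix $s$ and apply the arithmetic–geometric mean inequality separately to the $p$-terms and the $q$-terms of (13).

For (ii), define $v^*$ by

$$v^*_{s,j+1}-v^*_{s,j}=\frac1n\sum_{l}\log|p_{s,l}|^2-\log|p_{s,j}|^2 .$$

The right sides sum to zero over $j$ and do not depend on the trivialization of $S$. So they determine a unique element of $\mathfrak t$. For each $s$, the $p$-terms of (13) are then all equal. So are the $q$-terms, since $p_{s,j}q_{s,j}$ is independent of $j$. Equality therefore holds in (i).

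For (iii), the inequality for a single $s$ at $v=0$ gives $m_s\le n$. At a ramification point some $x_sy_s$ vanishes, and then $m_s=0$. Hence $m\le(\ell-1)n$ there. This is less than $\ell(n-2)$ because $n>2\ell$. ∎

## 5. Solving the reduced system

**Proposition 5.** *Fix $\mu>0$. For all sufficiently small $\varepsilon>0$, the system (14) has a smooth solution with $r>0$.*

*Proof.* Integrals and areas are taken with respect to $\hat\omega$. For $\varepsilon\ge0$ and $\tau\ge0$, set

$$r_\varepsilon(z,\tau)=\tfrac12\Big(C-\tau+\sqrt{(C-\tau)^2+4\varepsilon k(z)}\Big),\qquad G_\varepsilon(z,\tau)=\int_0^\tau r_\varepsilon(z,\tau')\,d\tau' .$$

Wherever $r_\varepsilon$ is positive, it solves $r-\varepsilon k/r=C-\tau$. We use the following elementary properties.

- We have $r_0=(C-\tau)_+$. So $G_0$ depends only on $\tau$, is nondecreasing, is strictly increasing on $[0,C]$, and satisfies $0\le G_0\le C^2/2$.
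- We have $0\le r_\varepsilon-r_0\le\sqrt{\varepsilon k}$. So $G_\varepsilon\ge G_0$, and $G_\varepsilon\to G_0$ uniformly for bounded $\tau$ as $\varepsilon\to0$.
- For $\tau\ge2C$ we have $r_\varepsilon\le2\varepsilon k/\tau$. So $\tau r_\varepsilon$ is bounded for fixed $\varepsilon$.
- As $\tau\to\infty$ we have $\tau r_\varepsilon\to\varepsilon k$. So $G_\varepsilon(z,\tau)\to\infty$ whenever $\varepsilon k(z)>0$.

**Step 1: a minimizer exists.** For $\varepsilon>0$, consider on $W^{1,2}(\Sigma,\mathfrak t)$ the functional

$$\mathcal E_\varepsilon(v)=\frac{\mu\varepsilon}2\int_\Sigma|dv|^2+\int_\Sigma G_\varepsilon\big(z,V(z,v)\big).$$

The second integrand is nonnegative and $C^1$ in $v$. Its gradient $r_\varepsilon(z,V)V_v$ is bounded, because $|V_v|\le\sqrt2\,V$. Thus $\mathcal E_\varepsilon$ is finite and Gateaux differentiable.

Take a minimizing sequence $v_l$, with mean values $\bar v_l$. By the Poincaré inequality and Rellich's theorem, we may assume that $v_l-\bar v_l$ converges weakly in $W^{1,2}$ and almost everywhere.

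Suppose that $|\bar v_l|\to\infty$ along a subsequence. Then $|v_l(z)|\to\infty$ almost everywhere. For $z\notin Z$, all coefficients in (13) are positive, so $V(z,\cdot)$ is proper on $\mathfrak t$; also $k(z)>0$. Hence $G_\varepsilon(z,V(z,v_l))\to\infty$ almost everywhere. By Fatou's lemma this contradicts the boundedness of $\mathcal E_\varepsilon(v_l)$.

So the means are bounded. Weak lower semicontinuity of the Dirichlet integral and Fatou's lemma give a minimizer $v_\varepsilon$. Put $V_\varepsilon(z)=V(z,v_\varepsilon(z))$. The minimizer is a weak solution of

$$\mu\varepsilon\,\Delta v_\varepsilon=r_\varepsilon(z,V_\varepsilon)\,V_v(z,v_\varepsilon). \tag{16}$$

The right side is bounded, so $v_\varepsilon\in C^1$. The right side is then Hölder continuous, so $v_\varepsilon\in C^2$.

**Step 2: $V_\varepsilon$ approaches $m$ in an integral sense.** Given $\delta>0$, multiply $v^*$ by a cutoff function vanishing near $Z$. This gives a smooth map $v^\delta:\Sigma\to\mathfrak t$ equal to $v^*$ outside a set of area at most $\delta$. By minimality,

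$$\limsup_{\varepsilon\to0}\int G_0(V_\varepsilon)\le\lim_{\varepsilon\to0}\mathcal E_\varepsilon(v^\delta)=\int G_0\big(V(z,v^\delta)\big)\le\int G_0(m)+\frac{C^2\delta}2 .$$

Since $\delta$ is arbitrary and $V_\varepsilon\ge m$, we conclude that

$$G_0(V_\varepsilon)-G_0(m)\ge0,\qquad \int_\Sigma\big(G_0(V_\varepsilon)-G_0(m)\big)\longrightarrow0\quad\text{as }\varepsilon\to0. \tag{17}$$

**Step 3: $\log(NV_\varepsilon)$ is subharmonic in each coordinate disc.** Away from $Z$, formula (13) has the form

$$NV_\varepsilon=\sum_\nu e^{f_\nu},\qquad f_\nu=\log|h_\nu|^2+\langle\gamma_\nu,v_\varepsilon\rangle,$$

with $h_\nu$ holomorphic and nonvanishing, and $\gamma_\nu\in\mathfrak t$ constant. The function $(f_\nu)\mapsto\log\sum e^{f_\nu}$ is convex. Using (16), we get

$$\Delta\log(NV_\varepsilon)\ \ge\ \frac{\sum e^{f_\nu}\Delta f_\nu}{\sum e^{f_\nu}}=\frac{\langle V_v,\Delta v_\varepsilon\rangle}{V_\varepsilon}=\frac{r_\varepsilon|V_v|^2}{\mu\varepsilon V_\varepsilon}\ \ge\ 0 .$$

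Since $V_\varepsilon$ is positive and $C^2$, the inequality extends across $Z$ by continuity.

Put $\psi_\varepsilon=\log V_\varepsilon$. By (4), $\Delta\psi_\varepsilon\ge-k$ on $\Sigma$. Since $\int\Delta\psi_\varepsilon=0$, it follows that $\int|\Delta\psi_\varepsilon|\le2\int k$.

The Green function of $\Sigma$ has a logarithmic singularity, so its $L^2$ norm is bounded uniformly in the pole. Green's representation formula therefore gives

$$\|\psi_\varepsilon-\bar\psi_\varepsilon\|_{L^2(\Sigma)}\le\text{const}, \tag{18}$$

where $\bar\psi_\varepsilon$ is the mean of $\psi_\varepsilon$ and the constant is independent of $\varepsilon$.

**Step 4: $V_\varepsilon<C$ at the ramification points.** Let $z_0$ be a ramification point. By Lemma 4(iii), we can choose constants with $m(z_0)<c_1<c_2<C$. Choose a coordinate disc $D$ centred at $z_0$, so small that

$$m\le c_1\ \text{ on }D,\qquad \delta_D:=\sup_D\log N-\log N(z_0)<\log(C/c_2).$$

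Let $U_\varepsilon=\{z\in D:V_\varepsilon(z)>c_2\}$. On $U_\varepsilon$ the integrand in (17) is at least $G_0(c_2)-G_0(c_1)>0$. Hence $\operatorname{area}(U_\varepsilon)\to0$.

In particular, for small $\varepsilon$ we have $\psi_\varepsilon\le\log c_2$ on a set of area at least $\frac12\operatorname{area}(D)$. By (18), the means $\bar\psi_\varepsilon$ are then bounded above. By (18) again, $(\psi_\varepsilon-\log c_2)_+$ is bounded in $L^2$. The Cauchy–Schwarz inequality gives

$$\int_D(\psi_\varepsilon-\log c_2)_+\le\text{const}\cdot\operatorname{area}(U_\varepsilon)^{1/2}\longrightarrow0 .$$

Now apply the sub-mean-value inequality on $D$ to the subharmonic function $\psi_\varepsilon+\log N$. The Euclidean area form of $D$ is comparable to $\hat\omega$, so

$$\limsup_{\varepsilon\to0}\psi_\varepsilon(z_0)\le\log c_2+\delta_D<\log C .$$

There are finitely many ramification points. Hence $V_\varepsilon<C$ at all of them when $\varepsilon$ is small.

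**Step 5: positivity and smoothness.** For such $\varepsilon$, at every point of $\Sigma$ either $k>0$ or $V_\varepsilon<C$. Therefore both $r=r_\varepsilon(z,V_\varepsilon)$ and the radicand $(C-V_\varepsilon)^2+4\varepsilon k$ are positive everywhere.

The right side of (16) is thus a smooth function of $(z,v)$ near the graph of $v_\varepsilon$. Elliptic regularity shows that $v_\varepsilon$ is smooth, and hence so is $r$. The pair $(v_\varepsilon,r)$ solves (14). ∎

## 6. Stability and the proof of Theorem A

We use the following standard result [LT, Theorem 2.3.2]. On a compact Gauduchon manifold, a holomorphic bundle with an irreducible Hermitian–Einstein connection is stable.

By (3), the metric $\|\Omega\|_\omega^{1/2}\omega$ is balanced, hence Gauduchon. Equation (1) is conformally invariant. So it suffices to show that all parallel endomorphisms of our bundles are scalars.

**Lemma 6.** *The phases $\lambda_s^\pm$ can be chosen so that, for all $t>0$ and all $v$, every parallel endomorphism of $E_s^\pm$, and of the tensor product (b), is a scalar.*

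*Proof.* We treat the tensor product. A single $E_s^\pm$ is handled by the same argument with one factor.

Index the factors by $\nu=1,\dots,2\ell$. The tensor product comes from a Higgs pair on a trivial bundle, with

$$\Phi_1=t\sum_\nu\lambda_\nu L_\nu .$$

Here $L_\nu$ is $P_s$ or $Q_s$, acting on the $\nu$-th factor.

*Choice of phases.* Fix a point outside $Z$. There the eigenvalues of $P_s$ are the $n$ distinct $n$-th roots of $x_s^{n-1}y_s$. Those of $Q_s$ are the $n$ distinct $n$-th roots of $x_sy_s^{n-1}$.

An eigenvalue of $\Phi_1$ is obtained by choosing one eigenvalue in each factor. The difference between two distinct choices is a nonzero linear form in $(\lambda_\nu)$. A nonzero polynomial cannot vanish identically on $(S^1)^{2\ell}$. So we can choose the phases so that $\Phi_1$ has simple spectrum at the given point, and hence on an open set $U\subset\Sigma$.

*Invariant endomorphisms.* Let $\Pi$ be a translation-invariant parallel endomorphism. Then

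$$\bar\partial\Pi+\sum_a[\Phi_a,\Pi]\,\sigma_a=0.$$

The forms $d\bar z,\sigma_1,\sigma_2$ are independent. So $\Pi$ is holomorphic on $\Sigma$, hence constant, and it commutes with $\Phi_1$.

For $z\in U$, the centralizer of $\Phi_1(z)$ is commutative and contains every $L_\nu(z)$. Hence $\Pi$ commutes with every $L_\nu(z)$.

Write $P_s=x_sP'+y_sP''$. Here $P'$ is the shift $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto0$, and $P''$ is the matrix unit $e_n\mapsto e_1$. The products $(P')^aP''(P')^b$, for $0\le a,b<n$, give all the matrix units. Since $y_s/x_s$ is nonconstant on $U$, the matrices $P_s(z)$, $z\in U$, generate the full matrix algebra. The same holds for $Q_s=y_s(P')^{\mathsf T}+x_s(P'')^{\mathsf T}$.

Thus $\Pi$ commutes with the full matrix algebra of every factor, and is a scalar.

*General endomorphisms.* The connection and the metric are invariant. So the torus $M$ acts by $*$-automorphisms on the finite-dimensional algebra of parallel endomorphisms, and this algebra is spanned by weight vectors.

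Let $\Pi\ne0$ be a weight vector with character $\chi$. Then $\Pi^*\Pi$ is invariant, so it is a nonzero scalar. Hence $\Pi$ is invertible, and $\Pi^j$ is a nonzero vector of weight $\chi^j$ for every $j$. By finite dimensionality, $\chi$ has finite order. Since $M$ is connected, $\chi$ is trivial. So $\Pi$ is invariant, and hence a scalar. ∎

**Proof of Theorem A.** Choose the phases as in Lemma 6, and take $E$ and $\mu$ as in case (a) or (b) of §4. Choose $t$ so large that Proposition 5 applies to $\varepsilon=(\alpha'\mu^2t^4)^{-1}$. Lemma 3 then gives a smooth solution of (1)–(3) with $\rho>0$. Lemma 6 gives the stability statements. ∎

## 7. Proofs of Theorem C and Corollary B

Let $\eta$ be a parallel real one-form on $M$, pulled back to $X$, and let $\xi=\eta^{1,0}$. From $d\eta=0$ we get

$$\partial\xi=0,\qquad \beta:=d\xi=\bar\partial\xi=-\partial\bar\xi .$$

The unitary connection $d+\xi-\bar\xi$ on the trivial line bundle has curvature $2\beta$. This is a $(1,1)$-form of base degree one. It therefore satisfies (1) for every Hermitian metric that makes $T\Sigma$ and $TM$ orthogonal. Moreover,

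$$i\partial\bar\partial(i\xi\wedge\bar\xi)=-\partial(\beta\wedge\bar\xi)=\beta\wedge\beta . \tag{19}$$

**Proof of Theorem C.** Take three linearly independent parallel forms $\eta_1,\eta_2,\eta_3$, with corresponding forms $\xi_j$ and $\beta_j$. Put

$$\Xi=\alpha'\sum_{j=1}^3i\,\xi_j\wedge\bar\xi_j .$$

Let $J_X$ denote the complex structure of $X$. For a nonzero vector $Y$ tangent to $M$,

$$\Xi(Y,J_XY)=\frac{\alpha'}2\sum_j\big(\eta_j(Y)^2+\eta_j(J_XY)^2\big)>0.$$

Indeed, the common kernel of the $\eta_j$ in $TM$ is a real line, which cannot contain both $Y$ and $J_XY$. So $\Xi$ is positive on the fibres, and $\Xi^2=h\,\omega'^2$ for a smooth positive function $h$ on $\Sigma$. Define

$$\omega=h\,\hat\omega+\Xi .$$

The norm $\|\Omega\|_\omega$ is a constant multiple of $h^{-1}$. Hence $\|\Omega\|_\omega\omega^2$ is a constant multiple of the closed form $2\hat\omega\wedge\Xi+\omega'^2$. This proves (3).

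By the proof of Lemma 2, $T^{1,0}X$ is smoothly the pullback of $K_\Sigma^{-1}\oplus S\oplus S$. This bundle has degree zero on $\Sigma$, so it is smoothly trivial. Choose a global $\omega$-unitary frame of $T^{1,0}X$, and in this frame set

$$\nabla=d+\operatorname{diag}\big(\xi_1-\bar\xi_1,\ \xi_2-\bar\xi_2,\ \xi_3-\bar\xi_3\big).$$

This connection is unitary. Its curvature $R_\nabla=\operatorname{diag}(2\beta_j)$ has type $(1,1)$ and satisfies $R_\nabla\wedge\omega^2=0$. Finally, (19) gives

$$i\partial\bar\partial\omega=i\partial\bar\partial\,\Xi=\alpha'\sum_j\beta_j\wedge\beta_j=\frac{\alpha'}4\operatorname{tr}R_\nabla\wedge R_\nabla .$$

This is (2) with $F=0$. ∎

**Proof of Corollary B.** For $\alpha'>0$, apply Theorem A.

For $\alpha'=0$ we recall the argument of [F, FHP]. A solution would satisfy $\partial\bar\partial\omega=0$. Then (6) gives the contradiction

$$0=\int_X\omega\wedge i\partial\bar\partial\omega'=\int_Xk\,\omega\wedge\hat\omega\wedge\omega'>0 .$$

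For $\alpha'<0$, take a parallel orthonormal coframe $\eta_1,\dots,\eta_4$ of $M$, so that $\sum_j i\xi_j\wedge\bar\xi_j=\omega'$. Let $E$ be the sum of the eight line bundles with connections $d\pm t(\xi_j-\bar\xi_j)$. It satisfies (1) for every $\omega_\rho$, and (19) gives $\operatorname{tr}F\wedge F=8t^2\,i\partial\bar\partial\omega'$.

By (8) and (10), equation (2) follows from $\rho+|\alpha'|k/(4\rho)=2|\alpha'|t^2$. For large $t$ this has the smooth positive solution

$$\rho=|\alpha'|t^2+\sqrt{\alpha'^2t^4-|\alpha'|k/4}.$$

This completes the proof. ∎

## 8. Comparison with the earlier solutions

The next result shows that $(*)$ cannot be removed by changing the invariant metric while keeping the gauge bundle flat.

**Proposition 7.** *Suppose that an invariant Hermitian metric $\omega$ on $X$, not necessarily of the form $\omega_\rho$, satisfies (2) with the Chern connection and $\operatorname{tr}F\wedge F=0$. Then $(*)$ holds.*

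*Proof.* Let $\Psi$ be as in Lemma 2. Then $\Theta=\omega-\frac{\alpha'}2\Psi$ is an invariant real $(1,1)$-form with $\partial\bar\partial\Theta=0$. Its components of positive base degree are annihilated by $\partial\bar\partial$.

Write its component of base degree zero as $u\omega'+\sum_{j=1}^3f_j\varpi_j$. Here $u$ and the $f_j$ are functions on $\Sigma$, and the $\varpi_j$ form a basis of the parallel anti-self-dual forms on $M$. The $\varpi_j$ are closed and have type $(1,1)$ on $X$. By (7),

$$0=i\partial\bar\partial\Theta=\tfrac12\,\hat\omega\wedge\Big((\Delta u+2ku)\,\omega'+\sum_j(\Delta f_j)\,\varpi_j\Big).$$

Hence $\Delta u+2ku=0$. Over a ramification point $\Psi=0$, so $\Theta$ restricts to a positive form on the fibre. Taking its trace gives $u>0$ there. ∎

In particular, for Meeks's family every invariant solution with the Chern connection must have a non-flat gauge bundle.

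**Remark.** As observed in [FHP], the hemisphere condition can always be arranged by composing $\varphi$ with a Möbius transformation. This does not recover Theorem A, because the hemisphere condition is a biholomorphic invariant of $X$.

To see this, note that a holomorphic map from a complex torus to a curve of genus at least two is constant. So a biholomorphism between two of these threefolds maps fibres to fibres. It is affine on each fibre, and its linear part is constant because it identifies the lattices. Conjugation by this linear part is a linear isomorphism between the two spaces $\operatorname{span}(I,J,K)$. It preserves the unit spheres and intertwines the two maps $\varphi$. Hence $X$ determines the set of branch values up to an isometry of $S^2$.

## References

[AF] E. Aldrovandi, G. Falqui, *Geometry of Higgs and Toda fields on Riemann surfaces*, J. Geom. Phys. 17 (1995); arXiv:hep-th/9312093.

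[B] D. Baraglia, *Cyclic Higgs bundles and the affine Toda equations*, Geom. Dedicata 174 (2015); arXiv:1011.6421.

[F] T. Fei, *A construction of non-Kähler Calabi–Yau manifolds and new solutions to the Strominger system*, Adv. Math. 302 (2016).

[F2] T. Fei, *Generalized Calabi–Gray geometry and heterotic superstrings*, arXiv:1807.08737.

[FHP] T. Fei, Z. Huang, S. Picard, *A construction of infinitely many solutions to the Strominger system*, J. Differential Geom. 117 (2021); arXiv:1703.10067.

[G] M. Garcia-Fernandez, *T-dual solutions of the Hull–Strominger system on non-Kähler threefolds*, J. Reine Angew. Math. 766 (2020); arXiv:1810.04740.

[GG] M. Garcia-Fernandez, R. Gonzalez Molina, *Futaki invariants and Yau's conjecture on the Hull–Strominger system*, arXiv:2303.05274.

[GGN] G. Gallego, O. García-Prada, M. S. Narasimhan, *Higgs bundles twisted by a vector bundle*, arXiv:2105.05543.

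[H] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).

[I] S. Ivanov, *Heterotic supersymmetry, anomaly cancellation and equations of motion*, Phys. Lett. B 685 (2010); arXiv:0908.2927.

[LT] M. Lübke, A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.

[M] W. H. Meeks III, *The theory of triply periodic minimal surfaces*, Indiana Univ. Math. J. 39 (1990).
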